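\documentclass{amsart}
\usepackage{amssymb,amsfonts,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\sVec}{\operatorname{sVec}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
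\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{The restricted Burnside problem for fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

The restricted Burnside problem asks whether the order of a finite
group is bounded in terms of its exponent and the number of its
generators. The answer is yes, and the proof has two parts. Hall
and Higman \cite{HH} reduced the problem to groups of prime power
order, assuming some facts on finite simple groups which now follow
from their classification. One of these facts is that there are
only finitely many simple groups of a given exponent. Groups of
prime power order were treated by Kostrikin \cite{Ko} for prime
exponent, and by Zelmanov \cite{Z1,Z2} in general.

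Both hypotheses make sense for fusion
categories\footnote{All categories and algebras are defined over
$\mathbb C$.}, and in particular for semisimple Hopf algebras. The
exponent of a Hopf algebra was introduced in \cite{Ka,EG}, and that
of a tensor category in \cite{E} (see also \cite{NS1}). It is the
order of the squared braiding of the Drinfeld center. The number of
generators is replaced by the Frobenius-Perron dimension of a
generating object. So one may ask:

\smallskip
{\it Are there only finitely many fusion categories of exponent $N$
generated by an object of Frobenius-Perron dimension at most $d$?}
\smallskip

\noindent
For the categories of vector spaces graded by a finite group, this
is the classical problem.

The known finiteness theorems do not answer this question. They
require a bound on the dimension of the category (Ocneanu rigidity
\cite{ENO1}, and \cite{S} for Hopf algebras) or on its rank (for
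modular categories, \cite{BNRW}). The Cauchy theorems of
\cite{KSZ,NS1,BNRW} show that the exponent determines the primes
which divide the dimension, but do not bound their multiplicities.
Generators of fusion categories were recently studied in \cite{G},
with a different aim. We do not know of earlier work on the
question above, even for Hopf algebras of prime exponent.

In this paper we prove an analog of the Hall-Higman theorem for
arbitrary fusion categories. To a fusion category we attach a list
of simple braided categories, which we call its {\it simple
factors}, and we bound its dimension in terms of $d$, $N$ and the
largest dimension of a simple factor. The number of the factors does
not enter the bound. It follows that the answer is yes for all
weakly group-theoretical categories. In particular, it is yes for
all semisimple Hopf algebras, and all weakly integral fusion
categories, whose exponent has at most two prime divisors. This
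extends Zelmanov's theorem, which is used in the proof. We do not
settle the question for all fusion categories. We reduce it to the
statement, which we cannot prove, that there are finitely many simple
braided fusion categories with squared braiding of a given order.

In Section 2 we extend to fusion categories the theorems of Schreier
and M.~Hall on subgroups of finite index. In Section 3 we show that
a Tannakian subcategory $\Rep(G)$ of the center can be removed at a
bounded cost. Namely, a generator of the category defines a connected
graph of bounded degree on which $G$ acts transitively, and the group
case of the problem bounds the size of this graph. In Section 4 we
treat the categories which remain, whose centers are weakly
anisotropic in the sense of \cite{DGNO}. In Section 5 we combine
these results, and obtain the corollaries above from Natale's theorem
\cite{N} on the core. We also give a positive answer for spherical
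categories with commutative fusion rules, whatever their simple
factors are.

\section{Subcategories of finite index}

We refer to \cite{ENO1,DGNO} for basic facts on fusion categories.
By a subcategory we mean a fusion subcategory. We write $U\subset V$
if $U$ is a direct summand of $V$, and $[V:U]$ for the multiplicity
of a simple object $U$ in $V$. The subcategory generated by an object
or a collection of objects is denoted by $\langle\,\cdot\,\rangle$,
and the one generated by $\cD_1$ and $\cD_2$ by $\cD_1\vee\cD_2$.
The letters $d,N$ denote positive integers.

\subsection{Generators and the exponent}

Let $\cC$ be a fusion category, and $\cZ(\cC)$ its center. For a
braided category with braiding $\beta$, we write $\beta^2$ for the
automorphism $\beta_{Y,X}\beta_{X,Y}$ of $X\ot Y$.

\begin{definition}
(i) A nonzero object $X$ is a {\it generator} of $\cC$ if
$\langle X\rangle=\cC$, i.e., if every simple object occurs in a
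tensor power of $X$. We say that $\cC$ is {\it $d$-generated} if it
has a generator $X$ with $\FP(X)\le d$.

(ii) (\cite{E}) The {\it exponent} of $\cC$ is the order of $\beta^2$
in $\cZ(\cC)$.
\end{definition}

\begin{example}
For a finite group $\Gamma$, the categories $\Vect_\Gamma$ and
$\Rep(\Gamma)$ have the same exponent as $\Gamma$. The first is
$d$-generated if and only if $\Gamma$ can be generated by $d$
elements. The second is $d$-generated if and only if $\Gamma$ has a
faithful representation of dimension at most $d$.
\end{example}

We will use two theorems on groups. The first is the solution of the
restricted Burnside problem \cite{HH,Z1,Z2}: there is a finite upper
bound $b(n,N)$ for the order of a finite group with at most $n$
generators and exponent dividing $N$. The second is Burnside's
theorem that a subgroup of $GL_n(\mathbb C)$ of exponent dividing $N$
has order at most $N^{n^3}$ (see \cite{CR}, Section 36).

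\subsection{Cosets}

Let $\cD\subset\cC$ be a subcategory. Its {\it index} is the real
number $\FP(\cC)/\FP(\cD)$. Call two simple objects $U,U'$ of $\cC$
equivalent if $U'\subset V\ot U$ for some $V\in\cD$. The equivalence
classes are the {\it cosets} of $\cD$.

\begin{lemma}\label{cosets}
The number of cosets of $\cD$ does not exceed its index.
\end{lemma}

\begin{proof}
Write $d_U=\FP(U)$. Fix a simple object $U$, and for simple $U'$ set
$$
c_{U'}=\sum_V d_V[V\ot U:U']=\sum_V d_V[U'\ot U^*:V]\le d_{U'}d_U,
$$
where $V$ runs over the simple objects of $\cD$. Then $c_{U'}=0$
outside the coset of $U$, and $\sum_{U'}c_{U'}d_{U'}=\FP(\cD)d_U$.
So the sum of the numbers $d_{U'}^2$ over this coset is at least
$\FP(\cD)$.
\end{proof}

\begin{proposition}\label{schreier}
Let $\cC$ be $d$-generated, let $r$ be a positive integer, and set
$s=(2d+1)^{2r-1}$.

(i) Every subcategory of $\cC$ of index at most $r$ is $s$-generated.

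(ii) There are at most $2^s$ such subcategories.
\end{proposition}

\begin{proof}
Let $X$ be a generator with $\FP(X)\le d$, and let
$Y=\one\oplus X\oplus X^*$. The object $Y^{\ot(2r-1)}$ has dimension
at most $s$, hence at most $s$ simple summands. So it suffices to
show that a subcategory $\cD$ of index at most $r$ coincides with the
subcategory $\cD_0$ generated by those simple summands of
$Y^{\ot(2r-1)}$ which lie in $\cD$.

The set of cosets which meet $Y^{\ot j}$ increases with $j$. If it is
the same for $j$ and $j+1$, then the union of these cosets is closed
under taking simple summands of $-\ot Y$, so it contains all simple
objects. Therefore, by Lemma \ref{cosets}, each coset $i$ contains a
simple object $P_i\subset Y^{\ot(r-1)}$. For the coset of $\one$ we
take $P_i=\one$.

We claim that every simple object $U$ in the coset $i$ is a summand
of $V\ot P_i$ for some $V\in\cD_0$. Let $U\subset Y^{\ot n}$, and use
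induction on $n$, the case $n=0$ being clear. We have
$U\subset U'\ot Y$ for a simple $U'\subset Y^{\ot(n-1)}$, and
$U'\subset V'\ot P_j$ for some $j$ and $V'\in\cD_0$. Thus
$U\subset V'\ot Z$ for a simple $Z\subset P_j\ot Y$. The object $Z$
lies in the coset $i$, so $Z\subset V''\ot P_i$ for a simple
$V''\in\cD$. Then $V''\subset Z\ot P_i^*\subset Y^{\ot(2r-1)}$, so
$V''\in\cD_0$, and we can take $V=V'\ot V''$.

For the coset of $\one$, the claim says that $\cD=\cD_0$.
\end{proof}

\subsection{Subcategories and the center}

Let $\cZ=\cZ(\cC)$, and let $F:\cZ\to\cC$ be the forgetful functor.
The category $\cZ$ is nondegenerate, $\FP(\cZ)=\FP(\cC)^2$, and every
object of $\cC$ is a summand of some $F(Y)$. Let $L$ be the image of
$\one$ under the right adjoint of $F$, so that
$\Hom_\cC(F(Y),\one)=\Hom_\cZ(Y,L)$. Then $L$ is a connected \'etale
algebra, and $\cC$ is identified with the category $\cZ_L$ of
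$L$-modules in such a way that $F$ is the free module functor. For an
\'etale algebra $A$, we denote by $\cZ_A^0$ the braided category of
local (dyslectic) $A$-modules. We will use the following results of
\cite{DMNO}.

\smallskip
(A) (\cite{DMNO}, Lemmas 3.5 and 3.11.) Let $\cD\subset\cZ$ be a
subcategory, and let $L_\cD$ be the largest subobject of $L$ lying in
$\cD$. Then $L_\cD$ is a connected \'etale subalgebra of $L$, and the
functor $-\ot_{L_\cD}L$ is a tensor equivalence of $\cD_{L_\cD}$ with
$\langle F(\cD)\rangle$. One has
\begin{equation}\label{image}
\FP(\cD)=\FP(L_\cD)\FP\langle F(\cD)\rangle,
\end{equation}
and $F$ is fully faithful on $\cD$ if and only if $L_\cD=\one$.

\smallskip
(B) (\cite{DMNO}, Theorem 4.10.) The assignment
$A\mapsto\cC(A):=(\cZ_A^0)_L$ is a bijection between \'etale
subalgebras of $L$ and subcategories of $\cC$. The index of $\cC(A)$
is $\FP(A)$. Its center is $\cZ_A^0$, with forgetful functor
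$-\ot_AL$.

\section{Tannakian subcategories of the center}

In this section $\cC$ is a $d$-generated fusion category of exponent
dividing $N$, and $\cE=\Rep(G)$ is a Tannakian subcategory of
$\cZ=\cZ(\cC)$. Let $A=\cO(G)\in\cE$ be the algebra of functions on
$G$, with $G$ acting by left translations. Right translations give an
action of $G$ on $A$ by automorphisms of algebras in $\cZ$.

\subsection{The exponent of $G$}

\begin{lemma}\label{expG}
The exponent of $G$ divides $N$.
\end{lemma}

\begin{proof}
The category $\cZ_A$ is graded by $G$: a module $M$ with action
$\mu:M\ot A\to M$ has degree $g$ if
$\mu\circ\beta^2=\mu\circ(\id\ot g)$. Since $\cZ$ is nondegenerate,
all components of this grading are nonzero (\cite{M}; \cite{DGNO},
Section 4.4). Let $M\ne0$ have degree $g$. As $\beta^2$ commutes with
$\id\ot g$, we get
$$
\mu=\mu\circ(\beta^2)^N=\mu\circ(\id\ot g^N).
$$
The morphisms $\mu\circ(\id\ot h)$, $h\in G$, are distinct, because
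they are the projections in the decomposition
$M\ot A=M\ot_A(A\ot A)\cong\bigoplus_{h\in G}M$. Hence $g^N=1$.
\end{proof}

\subsection{Construction of the reduced category}

The algebra $L_\cE$ is a connected \'etale algebra in $\Rep(G)$, so it
is isomorphic to $\cO(G/K)$ for a subgroup $K\subset G$. By (A), we
can identify $\langle F(\cE)\rangle\subset\cC$ with $\Rep(K)$ so that
$F|_\cE$ becomes the restriction functor.

Let $\cC_1=\cC(L_\cE)$. By (B), it has index $|G:K|$ in $\cC$, and its
center $\cZ^0_{L_\cE}$ contains the Tannakian category
$\cE_{L_\cE}=\Rep(K)$. By (A), the forgetful functor embeds this
category in $\cC_1$. So the de-equivariantization of $\cC_1$ by $K$ is
a fusion category (\cite{ENO2}, Section 2).

\begin{definition}
This de-equivariantization will be denoted by $\cC_0$ and called the
{\it reduction} of $\cC$ by $\cE$.
\end{definition}

There is a surjective tensor functor $\cC_1\to\cC_0$, and
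\begin{equation}\label{dims}
\FP(\cC_1)=|K|\FP(\cC_0),\qquad \FP(\cC)=|G:K|\,|K|\FP(\cC_0).
\end{equation}
The center of $\cC_0$ is the category of local modules in $\cZ(\cC_1)$
over the regular algebra of $\Rep(K)$ (\cite{ENO2}, Proposition 2.10).
This algebra is $A$, regarded as an algebra over its subalgebra
$\cO(G/K)$. Taking local modules in two steps (\cite{DMNO},
Section 3), we obtain
\begin{equation}\label{center}
\cZ(\cC_0)\cong\cZ_A^0.
\end{equation}
The right hand side is the de-equivariantization by $G$ of the
centralizer $\cE'$ of $\cE$. In particular, there is a surjective
braided tensor functor $\cE'\to\cZ(\cC_0)$.

\subsection{The index of $K$}

We have no bound for the number of generators of $G$. However, a
subgroup of $G$ with few generators is already transitive on the
cosets of $K$. We find it by a standard argument on vertex-transitive
graphs.

\begin{proposition}\label{index}
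One has $|G:K|\le b(d^2,N)$.
\end{proposition}

\begin{proof}
Regard $A$ as an algebra in $\cC$, equipped with its half-braiding
$\sigma_Z:A\ot Z\to Z\ot A$, $Z\in\cC$. The algebra
$R=\Hom_\cC(\one,A)$ consists of the functions on the set
$\Omega=K\backslash G$, on which $G$ acts transitively. Let $e_x$,
$x\in\Omega$, be its primitive idempotents, and $A_x=Ae_x$. As an
object of $\Rep(K)\subset\cC$, $A_x$ is the regular representation.

Since $A$ is commutative in $\cZ$, the category $\cC_A$ of right
$A$-modules in $\cC$ is monoidal. Its unit is $A$, with endomorphism
algebra $R$. So $R$ has two commuting actions on every object of
$\cC_A$, on the left and on the right. Let $X$ be a generator of $\cC$
with $\FP(X)\le d$. On the free module $X\ot A$, these actions of an
element $e\in R$ are
$$
e^l=\sigma_X\circ(m_e\ot\id_X)\circ\sigma_X^{-1},\qquad
e^r=\id_X\ot m_e,
$$
where $m_e:A\to A$ is the multiplication by $e$.

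Define a directed graph with vertex set $\Omega$ by drawing an edge
from $x$ to $y$ if $e_y^le_x^r\ne0$. Elements of $G$ act on $A$ by
morphisms in $\cZ$, so $\id_X\ot g$ conjugates $e^l$ to $(ge)^l$ and
$e^r$ to $(ge)^r$. Thus $G$ acts on the graph. By transitivity, all
vertices have the same number $k$ of outgoing edges, and also $k$
incoming edges.

The edges starting at $x$ give $k$ nonzero orthogonal idempotents in
$\End_A(X\ot A_x)$. Therefore
$$
k\le\dim\Hom_\cC(X,X\ot A_x)=\sum_V[X^*\ot X:V]\dim V\le d^2,
$$
where $V$ runs over the irreducible representations of $K$.

Fix a vertex $x_0$. For every edge from $x_0$ to $y$ choose an element
of $G$ which takes $x_0$ to $y$. Let $G_0$ be the group generated by
these $k$ elements, and let $\Omega_0$ be the $G_0$-orbit of $x_0$. By
Lemma \ref{expG}, $|\Omega_0|\le|G_0|\le b(d^2,N)$. It remains to show
that $\Omega_0=\Omega$.

By construction, every edge which starts in $\Omega_0$ ends in
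$\Omega_0$. There are $k|\Omega_0|$ such edges, so they are all the
edges ending in $\Omega_0$. Hence the idempotent
$e=\sum_{x\in\Omega_0}e_x$ satisfies $e^l=e^le^r=e^r$. Composing this
equality with the unit of $A$, we find that
\begin{equation}\label{central}
\sigma_Z\circ(e\ot\id_Z)=\id_Z\ot e
\end{equation}
for $Z=X$. The class of objects $Z$ satisfying (\ref{central}) is
closed under tensor products, direct sums and summands, so it is the
whole of $\cC$. This means that $e:\one\to A$ is a morphism in $\cZ$.
Since $\Hom_\cZ(\one,A)=\mathbb C$, we get $e=1$, i.e.,
$\Omega_0=\Omega$.
\end{proof}

\subsection{The reduction theorem}

The first of our main results compares $\cC$ with $\cC_0$.

\begin{theorem}\label{main1}
Let $r=b(d^2,N)$ and $d_0=(2d+1)^{2r-1}$.

(i) The category $\cC_0$ is $d_0$-generated, and its exponent divides
$N$.

(ii) If $c$ is an integer such that $\FP(\cC_0)\le c$, then
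$$
\FP(\cC)\le rcN^{n^3},\quad\text{where }n=(2d_0+1)^{2c-1}.
$$
\end{theorem}

\begin{proof}
By Propositions \ref{index} and \ref{schreier}, $\cC_1$ is
$d_0$-generated. The functor $\cC_1\to\cC_0$ takes a generator to a
generator of the same dimension. The identity $(\beta^2)^N=\id$ holds
in $\cE'$, hence in $\cZ(\cC_0)$. This gives (i).

By (\ref{dims}), the subcategory $\Rep(K)\subset\cC_1$ has index at
most $c$. So by Proposition \ref{schreier}, $K$ has a faithful
representation of dimension at most $n$. Lemma \ref{expG} and
Burnside's theorem give $|K|\le N^{n^3}$, and (ii) follows from
(\ref{dims}).
\end{proof}

\section{Categories with weakly anisotropic center}

\subsection{Simple factors}

Let $\cB$ be a nondegenerate braided fusion category. Denote by
$\cB_\pt$ its largest pointed subcategory, by $\cB_\ad$ its adjoint
subcategory, and by $\cD'$ the centralizer of a subcategory $\cD$. By
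\cite{DGNO}, Section 3, one has $\cB_\ad=(\cB_\pt)'$ and
\begin{equation}\label{lattice}
\FP(\cD)\FP(\cD')=\FP(\cB),\quad
\FP(\cD_1\vee\cD_2)\le\FP(\cD_1)\FP(\cD_2).
\end{equation}
Since $\cB$ is braided, every simple object of $\cD_1\vee\cD_2$ is a
summand of $Y_1\ot Y_2$ for some simple $Y_i\in\cD_i$.

Call a subcategory of $\cB$ {\it stable} if it is preserved by all
braided autoequivalences. Recall that $\cB$ is {\it weakly
anisotropic} if its only stable Tannakian subcategory is $\Vect$
(\cite{DGNO}, Section 5). For the rest of this section we assume that
$\cB$ has this property.

\begin{definition}
A {\it simple factor} of $\cB$ is a minimal non-pointed subcategory
of $\cB_\ad$.
\end{definition}

Note that a simple factor is generated by any of its non-invertible
simple objects.

\begin{lemma}\label{socle}
(i) The pointed part of $\cB_\ad$ is $\Vect$ or $\sVec$.

(ii) The subcategory $\cS$ generated by $\cB_\pt$ and the simple
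factors has index at most $2$ in $\cB$.
\end{lemma}

\begin{proof}
By Deligne's theorem \cite{De}, a symmetric fusion category has a
largest Tannakian subcategory, of index at most $2$. Hence a stable
symmetric subcategory of $\cB$ is $\Vect$ or $\sVec$. Applying this
to $\cB_\pt\cap\cB_\ad=\cB_\pt\cap(\cB_\pt)'$, we get (i).

For the same reason, $\cS\cap\cS'$ is $\Vect$ or $\sVec$. Now
$\cS'\subset(\cB_\pt)'=\cB_\ad$. If $\cS'$ were not pointed, it would
contain a simple factor, which would then lie in $\cS\cap\cS'$. This
is impossible, so $\cS'\subset\cB_\pt\subset\cS$. Thus
$\FP(\cS')\le2$, and (ii) follows from (\ref{lattice}).
\end{proof}

The name is justified by the next lemma. Call a braided fusion
category {\it simple} if it is neither pointed nor symmetric, and each
of its proper subcategories is $\Vect$ or $\sVec$. Such a category is
nondegenerate or slightly degenerate (cf.\ \cite{DNO}).

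\begin{lemma}\label{simple}
Every simple factor $\cQ$ of $\cB$ is simple.
\end{lemma}

\begin{proof}
By Lemma \ref{socle}(i), we only need to check that $\cQ$ is not
symmetric. Suppose it is. Its largest Tannakian subcategory has index
at most $2$, so it is not $\Vect$, and must be $\cQ$. Thus $\cQ$ is
Tannakian, its only proper subcategory is $\Vect$, and $\cQ_\ad=\cQ$.

Let $\cQ_1\ne\cQ_2$ be two such factors. Then
$\cQ_1\cap\cQ_2=\Vect$, so $Y_1\ot Y_2$ is simple for all simple
$Y_i\in\cQ_i$, and $\beta^2$ acts on it by a scalar. For fixed $Y_2$,
these scalars form a tensor automorphism of the identity functor of
$\cQ_1$. It is trivial, since $(\cQ_1)_\ad=\cQ_1$. So the symmetric
simple factors centralize each other, and generate a nontrivial
stable Tannakian subcategory. This is a contradiction.
\end{proof}

\subsection{The bound}

Here is the second main result. The dichotomy in its proof is a form
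of the Goursat lemma for \'etale algebras (\cite{DNO}, Section 3).

\begin{theorem}\label{main2}
Let $\cC$ be a $d$-generated fusion category of exponent dividing $N$,
whose center $\cB$ is weakly anisotropic. Let $M$ be a positive
integer such that every simple factor of $\cB$ has Frobenius-Perron
dimension at most $M$. Then
$$
\FP(\cC)\le2N^dM^{2h},\quad\text{where }h=2^{(2d+1)^{2M^2-1}}.
$$
\end{theorem}

\begin{proof}
We will find a subcategory of $\cB$ of bounded index whose
intersection with $L$ is bounded. Since $\FP(\cB)=\FP(\cC)^2$, formula
(\ref{image}) will then bound $\FP(\cC)$.

An object of $\cB$ whose underlying object is $\one$ has trivial
self-braiding. So, by Lemma \ref{socle}(i), $F$ is fully faithful on
the pointed part of $\cB_\ad$. Let $\cD$ be maximal among the
subcategories of $\cB_\ad$ which contain this pointed part and satisfy
$L_\cD=\one$.

\smallskip
{\it Step 1. For every simple factor $\cQ\not\subset\cD$ there is a
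subcategory $\cT\subset\cB$ such that $\FP(\cT)\le M^2$ and
$\cQ\subset\cD\vee\langle L_\cT\rangle$.}

Suppose first that $L_\cQ\ne\one$. A nontrivial simple summand of
$L_\cQ$ does not lie in $\cD$. So it is not invertible, and generates
$\cQ$. Thus we can take $\cT=\cQ$.

Now suppose that $L_\cQ=\one$. By the maximality of $\cD$, there are
simple objects $Y\in\cQ$, $Y_1\in\cD$ and a nontrivial simple object
$Z\subset Y\ot Y_1^*$ which occurs in $L$. Then
$$
\dim\Hom_\cC(F(Y),F(Y_1))=\dim\Hom_\cB(Y\ot Y_1^*,L)>
\dim\Hom_\cB(Y,Y_1).
$$
The functor $F$ is fully faithful on $\cQ$ and on $\cD$, so $F(Y)$ and
$F(Y_1)$ are simple. Hence $F(Y)\cong F(Y_1)$ and $Y\not\cong Y_1$. It
follows that $Y\notin\cD$. So $Y$ is not invertible, and generates
$\cQ$. Moreover, $F$ identifies both $\cQ$ and $\langle Y_1\rangle$
with $\langle F(Y)\rangle$, so these categories have the same
dimension. Let $\cT=\cQ\vee\langle Y_1\rangle$. Then
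$\FP(\cT)\le M^2$ by (\ref{lattice}). Also $Z\subset L_\cT$ and
$Y\subset Z\ot Y_1$, so $\cQ\subset\cD\vee\langle L_\cT\rangle$.

\smallskip
{\it Step 2. The index of $\cD\vee\cB_\pt$ in $\cB$ is at most
$2M^{2h}$.}

By (\ref{image}), the algebras $L_\cT$ of Step 1 have dimension at
most $M^2$. By (B), they correspond to subcategories of $\cC$ of index
at most $M^2$. So by Proposition \ref{schreier}(ii), at most $h$ of
these algebras are distinct. Each of them generates a subcategory of
dimension at most $M^2$. These subcategories, together with
$\cD\vee\cB_\pt$, generate a subcategory which contains $\cS$. The
claim now follows from (\ref{lattice}) and Lemma \ref{socle}(ii).

\smallskip
{\it Step 3. The algebra $L_{\cD\vee\cB_\pt}$ has dimension at most
$N^d$.}

A simple object of $\cD\vee\cB_\pt$ has the form $W=Y\ot v$, where
$Y\in\cD$ is simple and $v$ is invertible. So $F(W)$ is simple. Thus
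$W$ occurs in $L$ if and only if $F(W)\cong\one$, and then it occurs
once. Such an object $W$ is given by a half-braiding on $\one$, i.e.,
by a tensor automorphism $\chi$ of the identity functor of $\cC$. For
$Z\in\cB$, the automorphism $\beta^2$ of $W\ot Z$ is
$\chi_{F(Z)}$. Since every object of $\cC$ is a summand of some
$F(Z)$, we get $\chi^N=\id$. Finally, $\chi$ is determined by the
scalars by which it acts on the simple summands of a generator, and
there are at most $d$ of these. So there are at most $N^d$ objects
$W$, each of dimension $1$.

\smallskip
By Steps 2, 3 and formula (\ref{image}),
$$
\FP(\cC)^2=\FP(\cB)\le2M^{2h}\FP(\cD\vee\cB_\pt)
\le2M^{2h}N^d\FP(\cC),
$$
which proves the theorem.
\end{proof}

\section{The restricted Burnside problem}

\subsection{The general bound}

Let $\cC$ be any fusion category, and let $\cE$ be a maximal Tannakian
subcategory of $\cZ=\cZ(\cC)$, with regular algebra $A$. The
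nondegenerate category $\cZ_A^0$ is called the {\it core} of $\cZ$. It
is weakly anisotropic, and its equivalence class does not depend on
$\cE$ (\cite{DGNO}, Theorem 5.9 and Corollary 5.19).

\begin{definition}
The {\it simple factors} of the fusion category $\cC$ are the simple
factors of the core of $\cZ(\cC)$.
\end{definition}

They depend only on the Morita class of $\cC$. The third main result
combines the previous two.

\begin{theorem}\label{main3}
There is a function $f(d,N,M)$ with the following property. If $\cC$
is a $d$-generated fusion category of exponent dividing $N$, and all
simple factors of $\cC$ have Frobenius-Perron dimension at most $M$,
then $\FP(\cC)\le f(d,N,M)$. In particular, there are finitely many
such categories up to equivalence.
\end{theorem}

\begin{proof}
Let $\cC_0$ be the reduction of $\cC$ by a maximal Tannakian
subcategory of $\cZ(\cC)$. By (\ref{center}), its center is the core.
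By Theorem \ref{main1}(i), Theorem \ref{main2} applies to $\cC_0$ with
$d_0$ in place of $d$, and bounds $\FP(\cC_0)$ in terms of $d,N,M$.
Theorem \ref{main1}(ii) then bounds $\FP(\cC)$.

A bound on $\FP(\cC)$ leaves finitely many possibilities for the
Grothendieck ring. Each of them has finitely many categorifications by
Ocneanu rigidity \cite{ENO1}.
\end{proof}

By Lemma \ref{simple} and Theorem \ref{main1}(i), the simple factors
of $\cC$ are simple braided categories in which $(\beta^2)^N=\id$.
This gives the analog of the Hall-Higman reduction.

\begin{corollary}\label{reduction}
Suppose that there are only finitely many simple braided fusion
categories in which $(\beta^2)^N=\id$. Then for every $d$ there are
finitely many $d$-generated fusion categories of exponent dividing
$N$.
\end{corollary}

\subsection{Weakly group-theoretical categories and Hopf algebras}

Recall that a fusion category is {\it weakly group-theoretical} if it
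is Morita equivalent to a nilpotent one \cite{ENO2}, and {\it weakly
integral} if its Frobenius-Perron dimension is an integer.

\begin{corollary}\label{wgt}
(i) For all $d$ and $N$, there are finitely many $d$-generated weakly
group-theoretical fusion categories of exponent dividing $N$.

(ii) If $N=p^aq^b$ with $p,q$ prime, then there are finitely many
$d$-generated weakly integral fusion categories of exponent dividing
$N$.
\end{corollary}

\begin{proof}
If $\cC$ is weakly group-theoretical then so is $\cZ(\cC)$
\cite{ENO2}. By the main theorem of \cite{N}, the core of a weakly
group-theoretical braided fusion category is either pointed or the
Deligne product of a pointed category and an Ising category. In both
cases its adjoint subcategory is pointed. So $\cC$ has no simple
factors, and (i) follows from Theorem \ref{main3} with $M=1$.

Let $\cC$ be as in (ii). It has a spherical structure in which
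dimensions are Frobenius-Perron dimensions (\cite{ENO1}, Propositions
8.23 and 8.24). Let $\theta$ be the corresponding twist of $\cZ(\cC)$.
Since $(\beta^2)^N=\id$, $\theta^N$ is a tensor automorphism of the
identity functor. It takes equal values on dual objects, so
\begin{equation}\label{twist}
\theta^{2N}=\id.
\end{equation}
In a nondegenerate category, every tensor automorphism of the identity
functor is the squared braiding with an invertible object
(\cite{DGNO}, Section 3). So we also have $(\theta^N)^N=\id$, and
every prime divisor of the order of $\theta$ divides $N$. By the
Cauchy theorem \cite{BNRW}, the integer $\FP(\cC)$ and the order of
$\theta$ have the same prime divisors. Hence $\FP(\cC)=p^iq^j$. By
\cite{ENO2}, Theorem 1.6, a fusion category of such a dimension is
solvable, and so weakly group-theoretical. Thus (ii) follows from (i).
\end{proof}

Let $H$ be a semisimple Hopf algebra. Its exponent is the least $N$
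such that $h_{(1)}\cdots h_{(N)}=\varepsilon(h)1$ for all $h\in H$. By
\cite{EG}, it equals the exponent of the category of $H$-modules, and
that of the category of $H$-comodules.

\begin{corollary}\label{hopf}
Let $N=p^aq^b$. Up to isomorphism, there are finitely many semisimple
Hopf algebras of exponent dividing $N$ which are generated as algebras
by a subcoalgebra of dimension at most $d$. The same holds for those
which have a module of dimension at most $d$ whose tensor powers
contain all simple modules. For Hopf algebras with weakly
group-theoretical representation category, both statements hold for
every $N$.
\end{corollary}

\begin{proof}
In the first case the subcoalgebra is a generator of the category of
comodules, and in the second the category of modules is $d$-generated.
These two categories are Morita equivalent, and have dimension
$\dim H$. So $\dim H$ is bounded by Corollary \ref{wgt}. There are
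finitely many semisimple Hopf algebras in each dimension by \cite{S}.
\end{proof}

\subsection{Commutative fusion rules}

If the Grothendieck ring $\Gr(\cC)$ has no large irreducible
representations, one needs no assumption on the simple factors. In
this case the Burnside-Brauer argument on the values of a faithful
character (\cite{CR}, Section 32) applies.

\begin{proposition}\label{comm}
Let $\cC$ be a $d$-generated spherical fusion category of exponent
dividing $N$. Suppose that the irreducible representations of
$\Gr(\cC)\ot\mathbb C$ have dimension at most $m$. Then $\FP(\cC)$ is
bounded in terms of $d,N,m$. In particular, there are finitely many
such categories with commutative fusion rules.
\end{proposition}

\begin{proof}
Let $k=\mathbb Q(e^{\pi i/N})$. The proof of (\ref{twist}) is valid for
any spherical structure. The $S$-matrix of a modular category has
entries in the field generated by the eigenvalues of the twist
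(\cite{NS2}, Proposition 5.7). So $\Gr(\cZ(\cC))\ot k$ is a product of
copies of $k$. This algebra maps onto the center of $\Gr(\cC)\ot k$
(\cite{ENO1}, Lemma 8.49). Therefore $\Gr(\cC)\ot k$ is a product of
central simple $k$-algebras of degree at most $m$.

Let $X$ be a generator with $\FP(X)\le d$, and
$Y=\one\oplus X\oplus X^*$. Multiplication by $Y$ in $\Gr(\cC)$ is
given by a symmetric integer matrix of norm at most $2d+1$. Its
eigenvalues are algebraic integers of degree at most
$m[k:\mathbb Q]$, all of whose conjugates have absolute value at most
$2d+1$. The number $s$ of such algebraic integers is finite and
depends only on $d,N,m$. Since the matrix is diagonalizable, every
power of $Y$ is a linear combination of $1,Y,\dots,Y^{s-1}$. So every
simple object occurs in $Y^{\ot(s-1)}$, and
$\FP(\cC)\le(2d+1)^{2s-2}$.
\end{proof}

\begin{remark}
If $\cC$ is a $G$-extension or a $G$-equivariantization of a fusion
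category $\cD$, then $\cZ(\cC)$ contains $\Rep(G)$, and the
corresponding reduction of $\cC$ is $\cD$ (\cite{ENO2}, Section 2).
Here $K=1$ in the first case and $K=G$ in the second. So by Theorem
\ref{main1} and Proposition \ref{comm}, the answer to our question is
also positive for extensions and equivariantizations, by arbitrary
finite groups, of spherical categories with commutative fusion rules.
\end{remark}

\begin{remark}
For group algebras, Corollary \ref{hopf} is the solution of the
classical problem. So the group case cannot be avoided, and
$f(d,N,1)$ is at least the largest order of a finite group with $d$
generators and exponent dividing $N$. We have not tried to optimize
the other bounds.
\end{remark}

\begin{remark}
It is asked in \cite{ENO2} whether every weakly integral fusion
category is weakly group-theoretical. If so, then Corollary \ref{hopf}
holds for all semisimple Hopf algebras and all exponents. By Theorem
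\ref{main3}, much less would suffice: it is enough that for each $N$
there be finitely many weakly integral simple braided categories with
$(\beta^2)^N=\id$.
\end{remark}

\begin{remark}
Corollary \ref{hopf} does not extend to arbitrary finite dimensional
Hopf algebras in characteristic $p$. For every $n\ge1$, the Hopf
algebra $\mathbb F_p[x]/(x^{p^n})$ with $x$ primitive has exponent $p$
and is generated by a subcoalgebra of dimension $2$.
\end{remark}

\end{document}
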